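# Heckman–Opdam Polynomials of Types $D$ and $E$ and Negative Linearization Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the signs of the linearization coefficients of the Heckman–Opdam polynomials of a simply laced root system with multiplicity $k$. In type $A$ these are the Littlewood–Richardson coefficients of Jack polynomials, which Stanley's conjecture predicts to be nonnegative for all $k>0$. We show that the corresponding statement is false in every other simply laced type. Negative coefficients occur for $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$ whenever $k>2$. For every $k>1$ they occur in type $D_n$ as soon as $n\ge 3\cdot 6^{k/(k-1)}$, whereas at $k=1$ all coefficients are nonnegative. The same conclusions hold for Macdonald polynomials with $t=q^k$ and $q$ close to $1$.

## 1 Introduction

The purpose of this paper is to decide whether the nonnegativity expected for products of Jack polynomials extends to the root systems of types $D$ and $E$.

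Let $R$ be a simply laced root system and let $P_\lambda$ be its Heckman–Opdam polynomials [HS]. They depend on one parameter $k>0$. The linearization coefficients are defined by
$$
P_\lambda P_\mu=\sum_\nu c^\nu_{\lambda\mu}(k)\,P_\nu. \tag{1.1}
$$
The linearization problem asks whether they are all nonnegative. If they are, (1.1) defines a convolution of probability measures on the dominant weights; see [RV1] for this point of view in type $BC$. Nonnegativity is classical in the following situations.

- a) In rank one, for all $k>0$. Here the $P_\lambda$ are ultraspherical polynomials, and Gasper [Ga] solved the problem for all Jacobi polynomials.
- b) For every $R$ at $k=1$ and $k=1/2$. Here the $P_\lambda$ are the Weyl characters and multiples of the spherical functions of a compact symmetric space, respectively.
- c) For type $A$ at $k=2$, which corresponds to $SU(2n)/Sp(n)$.

For general $k$ no group is available. Three points of the existing theory bear on this case.

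1) In type $A$, Stanley's conjecture [St, Conjecture 8.3] implies nonnegativity for all $k>0$. It also underlies the $\beta$-addition of random matrices [GM]. Proofs of his companion conjecture on coefficients of multiplicity one have recently been announced; see [Sa].
2) For Hall–Littlewood polynomials, the $p$-adic counterpart of the $P_\lambda$, nonnegativity holds for every root system on the whole interval $0\le t<1$, and not only at the values coming from groups [Sc, Ra].
3) Yip's alcove walk rule [Y] computes the coefficients for Macdonald polynomials of every type, but its terms have mixed signs.

In view of 1) and 2), one may ask whether nonnegativity for all $k>0$ is a property of simply laced root systems in general. In this paper we show that it is not: **it fails for every irreducible simply laced root system outside type $A$.** More precisely, negative coefficients occur in all these types for every $k>2$, and in type $D_n$ for every $k>1$ once $n\ge3\cdot6^{k/(k-1)}$ (Theorem 5.1). Hence $k=1$ is the only value $k\ge1$ at which all simply laced root systems have nonnegative linearization.

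The closest earlier negative result known to us is that of Rösler and Voit [RV2]. It concerns connection coefficients between polynomials of type $BC$ with different multiplicities. Our results leave Stanley's conjecture itself open, and they do not address the dual problem of product formulas in the torus variable.

The contents are arranged as follows. In §2 we recall the definition of $P_\lambda$ and express certain limits of linearization coefficients through an explicit product. In §3 we evaluate one such limit for $D_n$ and determine its sign for large $n$. In §4 we treat $D_4$ by comparing two singularities of a generating function. In §5 we deduce the main theorem and its analogue for Macdonald polynomials. Appendix A contains the asymptotic analysis needed in §4, and Appendix B is a direct computation of one negative coefficient.

## 2 Heckman–Opdam Polynomials $P_\lambda$

After fixing notation, we compare the polynomials of $R$ with those of a parabolic subsystem. In this section $R$ may be any reduced crystallographic root system, and $k>0$ is a constant multiplicity.

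### 2.1 Definition

Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $R^+$ the set of positive roots, $\rho$ their half sum and $W$ the Weyl group. Let $\mathsf P$ be the weight lattice, $\mathsf P^+$ the set of dominant weights, and $\mathsf Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i$.

For $I\subset\{1,\dots,n\}$, let $R_I$ be the subsystem generated by the $\alpha_i$ with $i\in I$, and define $R_I^+,\rho_I,W_I,\mathsf Q_I^+$ accordingly. We call $\eta\in\mathsf P$ *$I$-dominant* if $(\eta,\alpha_i)\ge0$ for $i\in I$. Set
$$
L_I=\Delta+k\sum_{\beta\in R_I^+}\frac{1+e^{-\beta}}{1-e^{-\beta}}\,\partial_\beta,
\qquad \Delta e^\eta=(\eta,\eta)e^\eta,\qquad \partial_\beta e^\eta=(\beta,\eta)e^\eta.
$$

**Definition 2.1.** For $I$-dominant $\eta$, let $P^I_\eta$ be the unique eigenfunction of $L_I$ in $\mathbb R[\mathsf P]^{W_I}$ of the form $\sum_{\gamma\in\mathsf Q_I^+}a_\gamma e^{\eta-\gamma}$ with $a_0=1$. For $I=\{1,\dots,n\}$ we write $L$ and $P_\eta$. We say that $(R,k)$ has *nonnegative linearization* if all coefficients in (1.1) are nonnegative.

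Existence and uniqueness are standard [HS, Part I]. The eigenvalue is $(\eta,\eta+2k\rho_I)$, and the $P^I_\eta$ form a basis of $\mathbb R[\mathsf P]^{W_I}$.

Write $\eta=\eta'+\eta''$ with $\eta'$ in the span of $R_I$ and $\eta''\perp R_I$. Then $P^I_\eta$ is $e^{\eta''}$ times the Heckman–Opdam polynomial of $R_I$ with highest weight $\eta'$. The latter factorizes over the irreducible components of $R_I$. In type $A$ one obtains the monic Jack polynomials with Jack parameter $1/k$ [BO].

### 2.2 Parabolic subsystems

Write $P_\lambda=\sum_\gamma a_\gamma e^{\lambda-\gamma}$, with $a_\gamma=0$ for $\gamma\notin\mathsf Q^+$. Expanding the coefficients of $L$ in powers of $e^{-\beta}$ turns the eigenvalue equation into
$$
(2\lambda+2k\rho-\gamma,\gamma)\,a_\gamma
=2k\sum_{\beta\in R^+}\sum_{j\ge1}(\lambda-\gamma+j\beta,\beta)\,a_{\gamma-j\beta}. \tag{2.1}
$$

**Lemma 2.2.** *For $\lambda\in\mathsf P^+$ we have $\sum_{\gamma\in\mathsf Q_I^+}a_\gamma e^{\lambda-\gamma}=P^I_\lambda$.*

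*Proof.* The left side is $W_I$-invariant, because $W_I$ preserves the coset $\lambda+\mathbb ZR_I$. If $\gamma\in\mathsf Q_I^+$, only roots $\beta\in R_I^+$ contribute to (2.1), and $(\rho,\gamma)=(\rho_I,\gamma)$. Hence the left side is an eigenfunction of $L_I$. $\square$

**Proposition 2.3.** *If $(R,k)$ has nonnegative linearization, then so does $(R_I,k)$.*

*Proof.* In (1.1), keep only the terms with exponents in $\lambda+\mu-\mathsf Q_I^+$. Lemma 2.2 gives
$$
P^I_\lambda P^I_\mu=\sum_{\nu\in\mathsf P^+\cap(\lambda+\mu-\mathsf Q_I^+)}c^\nu_{\lambda\mu}(k)\,P^I_\nu.
$$
Every dominant weight of $R_I$ is the projection of an element of $\mathsf P^+$. So every nonzero linearization coefficient of $R_I$ is also one of $R$. $\square$

### 2.3 Limits of linearization coefficients

Fix a node $a$. Let $\omega$ be the corresponding fundamental weight and put $I=\{1,\dots,n\}\setminus\{a\}$. The *level* of $e^{-\gamma}$ is the coefficient of $\alpha_a$ in $\gamma$. Consider the formal series
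$$
\Pi=\prod_{\beta\in R^+\setminus R_I}(1-e^{-\beta})^{-k}.
$$
Its part of any given level is a finite $W_I$-invariant sum. We can therefore define numbers $\pi_\gamma$ by
$$
\Pi=\sum_{\gamma\in\mathsf G}\pi_\gamma\,P^I_{-\gamma},
\qquad
\mathsf G=\{\gamma\in\mathsf Q^+\mid -\gamma\text{ is $I$-dominant}\}. \tag{2.2}
$$

The next lemma is a parabolic form of the familiar plane wave asymptotics of such polynomials; compare [Ru, vD].

**Lemma 2.4.** *Let $\eta$ be $I$-dominant. As $M\to\infty$, the series $F^\eta_M=e^{-M\omega}P_{\eta+M\omega}$ converges coefficientwise to $P^I_\eta\,\Pi$.*

*Proof.* The weight $\lambda=\eta+M\omega$ is dominant for large $M$. Write $F^\eta_M=\sum_\gamma a_\gamma(M)e^{\eta-\gamma}$. By Lemma 2.2, the terms with $\gamma\in\mathsf Q_I^+$ sum to $P^I_\eta$.

For the other $\gamma\in\mathsf Q^+$ we have $(\omega,\gamma)>0$. Divide (2.1) by $2M$. Induction on the height of $\gamma$ shows that $\bar a_\gamma=\lim_M a_\gamma(M)$ exists and satisfies
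$$
(\omega,\gamma)\,\bar a_\gamma=k\sum_{\beta\in R^+}\sum_{j\ge1}(\omega,\beta)\,\bar a_{\gamma-j\beta}. \tag{2.3}
$$
This recursion determines all $\bar a_\gamma$ from those with $\gamma\in\mathsf Q_I^+$.

The series $G=e^{-\eta}P^I_\eta\,\Pi$ has the same initial coefficients. Since $\partial_\omega(e^{-\eta}P^I_\eta)=0$, it satisfies
$$
-\partial_\omega G=k\sum_{\beta\in R^+}\sum_{j\ge1}(\omega,\beta)e^{-j\beta}\,G.
$$
This is (2.3) for the coefficients of $G$. $\square$

**Proposition 2.5.** *For $\gamma\in\mathsf G$,*
$$
\lim_{M\to\infty}c^{\,2M\omega-\gamma}_{M\omega,\,M\omega}(k)=\pi_\gamma.
$$
*In particular, if some $\pi_\gamma$ is negative, then $(R,k)$ does not have nonnegative linearization.*

*Proof.* Denote the coefficient on the left by $c_\gamma(M)$. From (1.1),
$$
(F^0_M)^2=\sum_\gamma c_\gamma(M)\,F^{-\gamma}_{2M},
$$
where $\gamma\in\mathsf Q^+$ and $2M\omega-\gamma$ is dominant.

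Fix $\gamma_0\in\mathsf Q^+$. Only the finitely many $\gamma$ with $\gamma_0-\gamma\in\mathsf Q^+$ contribute to the coefficient of $e^{-\gamma_0}$. For these $\gamma$ and large $M$, the dominance condition is equivalent to $\gamma\in\mathsf G$. If $\gamma_0\in\mathsf G$, then $c_{\gamma_0}(M)$ enters with coefficient $1$.

Lemma 2.4 and induction on the height now show that the limits $\bar c_\gamma$ exist, and that
$$
\Pi^2=\sum_{\gamma\in\mathsf G}\bar c_\gamma\,P^I_{-\gamma}\,\Pi.
$$
Dividing by $\Pi$ and comparing with (2.2) gives $\bar c_\gamma=\pi_\gamma$. $\square$

*Remark.* With two root lengths, a negative $\pi_\gamma$ can already be seen at level one. For $C_2$ with $\alpha_a$ long, this level is $k(x_1^2+x_1x_2+x_2^2)$, which gives $\pi_\omega=k(1-k)/(1+k)$. In the simply laced case the roots of level one form a single minuscule $W_I$-orbit, so level one gives no obstruction.

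## 3 The Root System $D_n$

In this section we assume $k>1$ and evaluate $\pi_\omega$ for a suitable node of $D_n$. Fix an integer $b\ge2$ and set
$$
a=2b-2,\qquad n=a+b=3b-2.
$$
Take $R^+=\{\epsilon_i\pm\epsilon_j\mid i<j\}$, with $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. Then $\omega=\epsilon_1+\dots+\epsilon_a$ and $R_I=A_{a-1}\times D_b$, where $D_2=A_1\times A_1$. Since $a$ is even, $\omega$ belongs to $\mathsf G$.

Put $x_i=e^{-\epsilon_i}$ for $i\le a$ and $v_l=e^{\epsilon_{a+l}}$ for $l\le b$. The level is the degree in $x$, and
$$
\Pi=\prod_{1\le i<j\le a}(1-x_ix_j)^{-k}\ \prod_{i=1}^a\prod_{l=1}^b(1-x_iv_l)^{-k}(1-x_iv_l^{-1})^{-k}. \tag{3.1}
$$
Each $P^I_{-\gamma}$ with $\gamma\in\mathsf G$ is a Jack polynomial in $x$ times a polynomial of type $D_b$ in $v$. In particular $P^I_{-\omega}=x_1\cdots x_a=e_a(x)$.

For a $W(D_b)$-invariant Laurent polynomial $f(v)$, let $\langle f\rangle$ be the coefficient of $P_0=1$ in its expansion in the polynomials of type $D_b$. Then $\pi_\omega$ is the coefficient of $e_a$ in the Jack expansion of the degree $a$ part of $\langle\Pi\rangle$.

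We use the notation $(z)_m=z(z+1)\cdots(z+m-1)$ and
$$
\delta=\frac{k-1}{2k}\in\left(0,\tfrac12\right),\qquad g_m=\frac{(-\delta)_m}{m!},\qquad h_m=\frac{(1-\delta)_m}{m!}.
$$

### 3.1 A specialization of Jack polynomials

We identify symmetric polynomials of degree $a$ in $a$ variables with symmetric functions of degree $a$. Let $\varphi$ be the algebra homomorphism on symmetric functions which sends every power sum $p_r$ to $-1/k$.

**Lemma 3.1.** *If $f$ is homogeneous of degree $a$, the coefficient of $e_a$ in its Jack expansion is $\dfrac{a!}{(1/k)_a}\,\varphi(f)$.*

*Proof.* By Stanley's specialization formula ([St, Theorem 5.4], [M1, VI.10]), the substitution $p_r\mapsto X$ sends the integral form Jack function $J_\kappa$ to
$$
\prod_{(i,j)\in\kappa}\Bigl(X-(i-1)+\frac{j-1}{k}\Bigr).
$$
At $X=-1/k$ the box $(1,2)$ contributes zero. Hence $\varphi$ kills every Jack function of degree $a$ except the one indexed by $(1^a)$, whose monic form is $e_a$. Finally, $\varphi(e_a)=\binom{-1/k}{a}=(1/k)_a/a!$, because $a$ is even. $\square$

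### 3.2 The average over $D_b$

The following formula is a special case of Aomoto's integral [Ao]. We give a short algebraic proof.

**Lemma 3.2.**
$$
\Bigl\langle\,\prod_{l=1}^b(1-zv_l)(1-zv_l^{-1})\Bigr\rangle=\sum_{m=0}^b\frac{g_m\,g_{b-m}}{g_b}\,z^{2b-2m}.
$$

*Proof.* In the variables $y_l=v_l+v_l^{-1}$, the operator $L$ of type $D_b$ is
$$
L=\sum_l\bigl((y_l^2-4)\partial_{y_l}^2+y_l\partial_{y_l}\bigr)+2k\sum_{l\ne m}\frac{y_l^2-4}{y_l-y_m}\,\partial_{y_l}.
$$
Apply it to $f=\prod_l(y-y_l)$, and let a prime denote $\partial/\partial y$. The first sum gives $bf-yf'$. For the second sum we use
$$
\frac1{y_l-y_m}\left(\frac{y_l^2-4}{y-y_l}-\frac{y_m^2-4}{y-y_m}\right)=\frac{y^2-4}{(y-y_l)(y-y_m)}-1.
$$
The result is
$$
Lf=bf-yf'-k(y^2-4)f''+kb(b-1)f.
$$
Since $P_0$ has eigenvalue $0$, we have $\langle Lf\rangle=0$. As $1/k=1-2\delta$, the monic polynomial $p(y)=\langle f\rangle$ satisfies
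$$
(y^2-4)p''+(1-2\delta)yp'=b(b-2\delta)p.
$$
The numbers $j(j-2\delta)$ for $j\ge0$ are distinct, so this equation has exactly one monic solution of degree $b$. It is the differential equation of the Gegenbauer polynomial $C_b^{(-\delta)}(y/2)$ [Sz, §4.7]. For $y=z+z^{-1}$, the generating function of these polynomials gives
$$
C_b^{(-\delta)}(y/2)=\sum_{m=0}^bg_mg_{b-m}z^{b-2m}.
$$
The leading coefficient in $y$ is $g_b\ne0$. The lemma follows, since its left side is $z^bp(z+z^{-1})$. $\square$

### 3.3 The value and the sign of $\pi_\omega$

**Theorem 3.3.** *For $R=D_{3b-2}$ and $a=2b-2$,*
$$
\pi_\omega=\frac{(2b-2)!}{(1/k)_{2b-2}}\,S_b,\qquad S_b=\sum_{m=1}^bh_{m-1}\,g_m\,\frac{g_{b-m}}{g_b}.
$$

*Proof.* Replace $x_i$ by $zx_i$ in (3.1), so that $z$ records the degree. In terms of power sums,
$$
\prod_i(1-zx_iv)^{-k}=\exp\Bigl(k\sum_{r\ge1}\frac{(zv)^r}{r}\,p_r\Bigr),
$$
$$
\prod_{i<j}(1-z^2x_ix_j)^{-k}=\exp\Bigl(k\sum_{r\ge1}\frac{z^{2r}}{2r}\,(p_r^2-p_{2r})\Bigr).
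$$
The homomorphism $\varphi$ sends these series to $1-zv$ and $(1-z^2)^{-(1+1/k)/2}$, respectively. The second image equals $(1-z^2)^{\delta-1}=\sum_jh_jz^{2j}$. By Lemma 3.2,
$$
\varphi\bigl(\langle\Pi\rangle\bigr)=\Bigl(\sum_{j\ge0}h_jz^{2j}\Bigr)\sum_{m=0}^b\frac{g_mg_{b-m}}{g_b}\,z^{2b-2m}.
$$
The coefficient of $z^{2b-2}$ is $S_b$. Now apply Lemma 3.1. $\square$

The first two values are
$$
S_2=1-\delta-\frac{2\delta}{1-\delta}=\frac{1+6k-3k^2}{2k(1+k)},
\qquad
S_3=\frac{(1-\delta)(2-\delta)}2-3\delta=\frac{1+16k-9k^2}{8k^2}. \tag{3.2}
$$

**Theorem 3.4.** *If $k>1$ and $b\ge(3+2\sqrt2)^{k/(k-1)}$, then $S_b<0$. Consequently, in type $D_{3b-2}$,*
$$
c^{\,(2M-1)\omega}_{M\omega,\,M\omega}(k)<0\qquad\text{for all sufficiently large }M.
$$

*Proof.* We have $g_0=h_0=1$. For $m\ge1$,
$$
h_m>0,\qquad g_m=h_m-h_{m-1}<0,\qquad \frac{g_{m+1}}{g_m}=\frac{m-\delta}{m+1}\in(0,1).
$$
The term $m=b$ of $S_b$ equals $h_{b-1}$. For $1\le m<b$ we have $h_{m-1}g_m<0$ and $g_{b-m}/g_b>1$. Hence the $m$-th term is smaller than
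$$
h_{m-1}(h_m-h_{m-1})\le\tfrac12\bigl(h_m^2-h_{m-1}^2\bigr).
$$
Summing over $m$ gives
$$
S_b<h_{b-1}+\tfrac12\bigl(h_{b-1}^2-1\bigr).
$$
The right side is nonpositive if $h_{b-1}\le\sqrt2-1$. This holds under our assumption, because
$$
h_{b-1}=\prod_{j=1}^{b-1}\Bigl(1-\frac\delta j\Bigr)\le\exp\Bigl(-\delta\sum_{j=1}^{b-1}\frac1j\Bigr)\le b^{-\delta}\le(3+2\sqrt2)^{-1/2}=\sqrt2-1.
$$
The last assertion follows from Theorem 3.3 and Proposition 2.5. $\square$

## 4 The Root System $D_4$

By (3.2), nonnegative linearization fails for $D_4$ when $k>1+2/\sqrt3\approx2.155$. We now lower this bound to $2$ by considering all the numbers $\pi_{r\omega}$ together. Here $a=2$, and $\omega=\epsilon_1+\epsilon_2$ is the highest root.

### 4.1 Generating function

The positive roots of $R_I=A_1\times A_1\times A_1$ are $\beta_1=\epsilon_1-\epsilon_2$, $\beta_2=\epsilon_3-\epsilon_4$ and $\beta_3=\epsilon_3+\epsilon_4$. The remaining positive roots are $\omega$ and the eight roots $\frac12(\omega\pm\beta_1\pm\beta_2\pm\beta_3)$.

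Let $\mathbb T$ be the torus of all $(\psi_0,\dots,\psi_3)\in(\mathbb R/2\pi\mathbb Z)^4$ with sum $0$, and let $d\psi$ be its Haar probability measure. For $|u|<1$, using principal branches, set
$$
f_u(\psi)=(1-ue^{i\psi})^{-k}(1-ue^{-i\psi})^{-k},\qquad
w=\prod_{j=1}^3\bigl|1-e^{i(\psi_0+\psi_j)}\bigr|^{2k},
$$
$$
H(u)=\int_{\mathbb T}w\prod_{j=0}^3f_u(\psi_j)\,d\psi.
$$
The weight $w$ is symmetric in $\psi_0,\dots,\psi_3$, because their sum is $0$.

**Lemma 4.1.** *For $|u|<1$,*
$$
C(u):=\sum_{r\ge0}\pi_{r\omega}\,u^{2r}=(1-u^2)^{-k}\,\frac{H(u)}{H(0)}.
$$

*Proof.* Put $u=e^{-\omega/2}$ and $e^{\beta_j/2}=e^{i\phi_j}$. Define
$$
\psi_0=\phi_1+\phi_2+\phi_3,\qquad \psi_j=2\phi_j-\psi_0\quad(j=1,2,3).
$$
This is a surjective homomorphism $(\mathbb R/2\pi\mathbb Z)^3\to\mathbb T$, so it carries Haar measure to Haar measure. In these variables
$$
\Pi=(1-u^2)^{-k}\prod_{j=0}^3f_u(\psi_j),\qquad w=\prod_{j=1}^3|2\sin\phi_j|^{2k}.
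$$
The polynomial $P^I_{-\gamma}$ is $u^{(\gamma,\omega)}$ times a product of ultraspherical polynomials in the $\cos\phi_j$, of degrees $-(\gamma,\beta_j)$. These are orthogonal for the weight $|\sin\phi_j|^{2k}$. Hence the mean of $P^I_{-\gamma}$ with respect to $w$ is $u^{2r}$ if $\gamma=r\omega$, and is $0$ otherwise.

For fixed $|u|<1$, the power series of $\Pi$ in $u$ converges uniformly in $\phi$. We may therefore average (2.2) level by level. $\square$

### 4.2 The singularities at $u=1$ and $u=i$

**Proposition 4.2.** *Let $k>1$. As $s\to0^+$,*
$$
H(e^{-s})=O(s^{1-2k}), \tag{4.1}
$$
$$
s^{4k-3}H(ie^{-s})\longrightarrow 2^{7-6k}\,\frac{\Gamma(4k-3)}{\Gamma(k)^4}>0. \tag{4.2}
$$

The proof is deferred to Appendix A. We combine these estimates with the elementary inequality behind Pringsheim's theorem.

**Theorem 4.3.** *If $k>2$, then $\pi_{r\omega}<0$ for infinitely many $r$. For each such $r$, in type $D_4$,*
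$$
c^{\,(2M-r)\omega}_{M\omega,\,M\omega}(k)<0\qquad\text{for all sufficiently large }M.
$$

*Proof.* Suppose that only finitely many coefficients of $C(u)$ are negative. Then
$$
|C(ie^{-s})|\le C(e^{-s})+O(1)\qquad(s\to0^+).
$$
By Lemma 4.1 and (4.1), the right side is $O(s^{1-3k})$. By (4.2), the left side is asymptotic to a positive multiple of $s^{3-4k}$. This forces $4k-3\le3k-1$, that is $k\le2$, a contradiction. The second assertion follows from Proposition 2.5. $\square$

### 4.3 An explicit coefficient

For larger $k$, no limit is needed to see a negative coefficient.

**Proposition 4.4.** *For the highest root $\omega$ of $D_4$,*
$$
c^{\,\omega}_{\omega\omega}(k)=\frac{24\,(1+7k-2k^2)}{(1+2k)(1+5k)(3+5k)}.
$$

We verify this directly in Appendix B. At $k=1$ the value is $1$, the multiplicity of the adjoint representation of $\mathfrak{so}_8$ in its tensor square. At $k=4$ it is $-8/483$.

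## 5 Simply Laced Root Systems and Macdonald Polynomials

We now combine the results of §3 and §4.

### 5.1 Types $D$ and $E$

**Theorem 5.1.** *The Heckman–Opdam polynomials of $(R,k)$ have a negative linearization coefficient in each of the following cases.*

1) *$k>2$, and $R$ is any of $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$.*
2) *$k>(8+\sqrt{73})/9\approx1.838$, and $R$ is $D_n$ $(n\ge7)$ or $E_8$.*
3) *$k>1$, and $R=D_n$ with $n\ge3\cdot6^{k/(k-1)}$.*

*Proof.* By Proposition 2.3, it is enough to find a negative coefficient for a subdiagram of the Dynkin diagram.

In case 1) the diagram contains $D_4$, and Theorem 4.3 applies.

In case 2) it contains $D_7$. By (3.2) we have $S_3<0$, so Theorem 3.3 and Proposition 2.5 apply with $b=3$.

In case 3) put $b=\lceil n/3\rceil$. Then $3b-2\le n$, so the diagram contains $D_{3b-2}$. Since $6>3+2\sqrt2$, Theorem 3.4 applies. $\square$

At $k=1$ the coefficients in (1.1) are tensor product multiplicities. Hence we obtain the following.

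**Corollary 5.2.** *An irreducible simply laced root system with nonnegative linearization for all $k>0$ is of type $A$. For $k\ge1$, the pairs $(D_n,k)$ have nonnegative linearization for all $n$ if and only if $k=1$.*

*Remark.* Theorem 5.1 does not determine the exact set of admissible $k$ for a fixed root system. In particular, it says nothing about $0<k<1$, or about $D_4$ with $1<k\le2$.

### 5.2 Macdonald polynomials

Let $P_\lambda(q,t)$ be the monic Macdonald polynomials of $R$, and let $c^\nu_{\lambda\mu}(q,t)$ be their linearization coefficients.

**Corollary 5.3.** *In each case of Theorem 5.1 there are dominant weights $\lambda,\mu,\nu$ and a number $q_0\in(0,1)$ such that $c^\nu_{\lambda\mu}(q,q^k)<0$ for $q_0<q<1$.*

*Proof.* As $q\to1$, the polynomial $P_\lambda(q,q^k)$ converges coefficientwise to $P_\lambda$ [M2, §11]. Both families are unitriangular with respect to the orbit sums. Hence $c^\nu_{\lambda\mu}(q,q^k)\to c^\nu_{\lambda\mu}(k)$. $\square$

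## Appendix A. Proof of Proposition 4.2

Let $0<s\le1$. The letter $K$ denotes positive constants depending only on $k$. The entire function $(1-e^{-\zeta})/\zeta$ has no zero in the rectangle $0\le\operatorname{Re}\zeta\le1$, $|\operatorname{Im}\zeta|\le\pi$. Therefore
$$
|1-e^{-s-i\xi}|^{-1}\le K\,|s+i\xi|^{-1}\qquad(|\xi|\le\pi). \tag{A.1}
$$

*Proof of (4.1).* Let $u=e^{-s}$. Then $f_u(\psi)=|1-ue^{i\psi}|^{-2k}$, and
$$
|1-e^{i\psi}|\le|1-ue^{i\psi}|+(1-u)\le2\,|1-ue^{i\psi}|.
$$
By symmetry, it suffices to integrate over the region where $|1-ue^{i\psi_0}|$ is the smallest of the four numbers $|1-ue^{i\psi_j}|$. On this region, for $j=1,2,3$,
$$
|1-e^{i(\psi_0+\psi_j)}|\le|1-e^{i\psi_0}|+|1-e^{i\psi_j}|\le4\,|1-ue^{i\psi_j}|.
$$
The integrand is thus at most $4^{6k}|1-ue^{i\psi_0}|^{-2k}$. By (A.1),
$$
H(e^{-s})\le K\int_{\mathbb R}(s^2+\xi^2)^{-k}\,d\xi=O(s^{1-2k}).\qquad\square
$$

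*Proof of (4.2).* Let $u=ie^{-s}$. Every angle can be written as $\psi=\varepsilon\pi/2+s\eta$ with $\varepsilon=\pm1$ and $|s\eta|\le\pi/2$. Then
$$
f_u(\psi)=\bigl(1-e^{-s(1+i\varepsilon\eta)}\bigr)^{-k}\bigl(1+e^{-s(1-i\varepsilon\eta)}\bigr)^{-k}.
$$
The second factor has modulus at most $1$. By (A.1),
$$
|s^kf_u(\psi)|\le K\,|1+i\eta|^{-k}. \tag{A.2}
$$
For fixed $\varepsilon$ and $\eta$,
$$
\lim_{s\to0^+}s^kf_u(\psi)=2^{-k}(1+i\varepsilon\eta)^{-k}. \tag{A.3}
$$

Use $\psi_j=\varepsilon_j\pi/2+s\eta_j$ $(j=1,2,3)$ as coordinates on $\mathbb T$. Then $\psi_0\equiv\varepsilon_0\pi/2+s\eta_0$ modulo $2\pi$, where
$$
\varepsilon_0=\varepsilon_1\varepsilon_2\varepsilon_3,\qquad \eta_0=-\eta_1-\eta_2-\eta_3.
$$
We obtain
$$
s^{4k-3}H(u)=\frac1{(2\pi)^3}\sum_{\varepsilon_1,\varepsilon_2,\varepsilon_3}\ \int_{[-\pi/2s,\,\pi/2s]^3}w\prod_{j=0}^3\bigl(s^kf_u(\psi_j)\bigr)\,d\eta_1\,d\eta_2\,d\eta_3.
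$$
The factors $w$ and $s^kf_u(\psi_0)$ are uniformly bounded. By (A.2) the integrand is dominated by $K\prod_{j=1}^3|1+i\eta_j|^{-k}$, which is integrable because $k>1$.

As $s\to0^+$, the weight $w$ tends to $2^{6k}$ if all four signs $\varepsilon_j$ agree, and to $0$ otherwise. The two surviving sign choices are exchanged by $\eta\mapsto-\eta$. Dominated convergence and (A.3) give
$$
\lim_{s\to0^+}s^{4k-3}H(u)=\frac{2^{2k+1}}{(2\pi)^3}\int_{\mathbb R^3}\prod_{j=0}^3(1+i\eta_j)^{-k}\,d\eta_1\,d\eta_2\,d\eta_3.
$$

To evaluate the integral, put $\chi(\tau)=\tau^{k-1}e^{-\tau}/\Gamma(k)$ for $\tau>0$. Then
$$
(1+i\eta_0)^{-k}=\int_0^\infty\chi(\tau)\,e^{i\tau(\eta_1+\eta_2+\eta_3)}\,d\tau,
\qquad
\frac1{2\pi}\int_{\mathbb R}(1+i\eta)^{-k}e^{i\tau\eta}\,d\eta=\chi(\tau).
$$
By Fubini's theorem the limit equals
$$
2^{2k+1}\int_0^\infty\chi(\tau)^4\,d\tau=2^{7-6k}\,\frac{\Gamma(4k-3)}{\Gamma(k)^4}.\qquad\square
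$$

## Appendix B. Direct Check of Proposition 4.4

For $j=1,\dots,4$, let $m_j$ be the sum of $e^\mu$ over the vectors of the $D_4$ root lattice with $(\mu,\mu)=2j$. Their dominant representatives are as follows.

| Sum | Dominant representatives |
|---|---|
| $m_1$ | $(1,1,0,0)$ |
| $m_2$ | $(2,0,0,0)$, $(1,1,1,\pm1)$ |
| $m_3$ | $(2,1,1,0)$ |
| $m_4$ | $(2,2,0,0)$ |

Counting ordered pairs of roots with a given sum, we find
$$
m_1^2=m_4+2m_3+6m_2+8m_1+24.
$$
For invariant $f=\sum_\mu f_\mu e^\mu$, the coefficient of $e^\mu$ in $Lf$ is
$$
(\mu,\mu+2k\rho)f_\mu+2k\sum_{\beta\in R^+}\sum_{j\ge1}(\mu+j\beta,\beta)f_{\mu+j\beta}.
$$
With $\rho=(3,2,1,0)$ this yields
$$
\begin{aligned}
Lm_1&=(2+10k)m_1+48k,\\
Lm_2&=(4+12k)m_2+12k\,m_1,\\
Lm_3&=(6+18k)m_3+24k\,m_2+48k\,m_1,\\
Lm_4&=(8+20k)m_4+4k\,m_3+8k\,m_1+96k.
\end{aligned}
$$
The first line gives $P_\omega=m_1+24k/(1+5k)$.

Let $\ell(f)$ be the coefficient of $P_\omega$ in $f$. Then $\ell(1)=0$, $\ell(m_1)=1$ and $\ell(Lf)=(2+10k)\ell(f)$. The other three lines give, in turn,
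$$
\ell(m_2)=-\frac{6k}{1+k},\qquad
\ell(m_3)=\frac{12k(2k-1)}{(1+k)(1+2k)},\qquad
\ell(m_4)=-\frac{4k(1-3k+14k^2)}{(1+k)(1+2k)(3+5k)}.
$$
Therefore
$$
c^{\,\omega}_{\omega\omega}(k)=\ell(m_4)+2\ell(m_3)+6\ell(m_2)+8+\frac{48k}{1+5k}
=\frac{24\,(1+7k-2k^2)}{(1+2k)(1+5k)(3+5k)}.\qquad\square
$$
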